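# Global solutions and a sharp diffusion approximation theorem for the Manakov PMD equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bouard and Gazeau proved that, for $\mathbb H^3$ data, the Manakov PMD equation converges in law to the stochastic Manakov equation, up to a possible blow-up time of the latter. We establish Strichartz estimates for the associated random propagators, uniformly in the small parameter $\varepsilon$. We deduce that the limiting equation is globally well posed in $\mathbb L^2$, and that convergence holds in $C([0,T];\mathbb H^s)$ for every datum in $\mathbb H^s$ and every $s\ge0$. We also show that the weak error on the unit ball of $\mathbb H^s$ is exactly of order $\varepsilon^{\min(s,1)}$.

## 1. Introduction

The Manakov PMD equation of Wai and Menyuk [15] describes a light pulse in a fiber whose birefringence varies randomly on a short length scale $\varepsilon^2$. Garnier and Marty [7] identified the limit $\varepsilon\to0$ of its linear part. De Bouard and Gazeau [4] treated the nonlinear equation. For data in $\mathbb H^3$, they proved convergence in law in a space of $\mathbb H^1$-valued paths which are allowed to explode. Explosion could not be excluded because no Strichartz estimate was known for the limiting equation [4, Remark 3.1]. Whether it occurs is recorded as an open question by Gazeau [8] and by Berg, Cohen and Dujardin [1], and the numerical analysis of [1, 2, 8] relies on cutoffs and stopping times. We know of no later answer. In this paper we rule out explosion, remove the regularity assumption and determine the rate of convergence.

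Stochastic Strichartz estimates are known for a white noise dispersion, by work of de Bouard and Debussche [3] and of Debussche and Tsutsumi [5]. There the propagator is a time change of the free group. Here the noise acts through noncommuting matrices and the propagator is not explicit. We use instead that the frequency derivatives of its symbol have moments bounded uniformly in the frequency. The first derivative is essentially the PMD vector of the optics literature, whose square root growth is classical [9]. We combine these bounds with a dyadic $TT^*$ argument, in the spirit of Keel and Tao [10], into which we insert random frequency weights. Exponential moments then follow by the argument of Khas'minskii [11].

For the rate, we apply the perturbed test function method [13] to the solution of the limiting Kolmogorov equation. This is a standard way to obtain weak rates; see [16] for parabolic equations. Reaching the sharp exponent for rough data requires one more ingredient: the averaged flow damps high frequency perturbations of the datum.

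### 1.1. Presentation of the model

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We set $S(m)=\sum_k m_k\sigma_k$ for $m\in\mathbb R^3$, so that $S(m)^2=I$ on $\mathbb S^2$. We fix real constants $b'\neq0$, $d_0\ne0$, $\gamma_c>0$ and put
$$\lambda=4\gamma_c,\qquad \gamma=(b')^2/(6\gamma_c).$$
The birefringence is described by the Brownian motion $m$ on $\mathbb S^2$ with generator $\mathscr L_m=\frac\lambda2\Delta_{\mathbb S^2}$, started at a point $y$. Section 5 checks that this is the driving process of [4]. With $m_\varepsilon(t)=m(t/\varepsilon^2)$, the field $X_\varepsilon(t,x)\in\mathbb C^2$, $x\in\mathbb R$, solves
$$i\partial_tX_\varepsilon+\frac{ib'}{\varepsilon}S(m_\varepsilon(t))\partial_xX_\varepsilon+\frac{d_0}2\partial_x^2X_\varepsilon+F_{m_\varepsilon(t)}(X_\varepsilon)=0,\tag{1.1}$$
where
$$F_m(u)=\tfrac89|u|^2u+\kappa\big[(u^*S(m)u)S(m)u-\tfrac13|u|^2u\big].$$
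Formulas (1.9) and (1.10) of [4] correspond to $\kappa=1/6$ and $\kappa=-1/6$, respectively. We allow any real $\kappa$. The function $F_m$ is even in $m$, and $u^*F_m(u)$ is real. Since $\sum_k(u^*\sigma_ku)\sigma_ku=|u|^2u$, its average over the sphere is $F(u)=\frac89|u|^2u$.

The limiting equation is
$$i\,dX+\Big(\frac{d_0}2\partial_x^2X+F(X)\Big)dt+i\sqrt\gamma\sum_{k=1}^3\sigma_k\partial_xX\circ dW_k=0,\tag{1.2}$$
where $W$ is a three-dimensional Brownian motion.

Section 1.2 states the results. Section 2 is concerned with the linear equations, Section 3 with global existence and Section 4 with the diffusion limit. The estimates on the driving process are proved in Section 5, and two technical lemmas in Section 6.

### 1.2. Notation and main results

We write $\mathbb L^p$, $\mathbb H^s$, $\mathbb C_0$ for the Lebesgue spaces, the Sobolev spaces and the continuous functions vanishing at infinity, all with values in $\mathbb C^2$. We set $\mathbb H^\infty=\bigcap_s\mathbb H^s$. The space $\mathbb L^2$ is regarded as a real Hilbert space, and $B_R$ is its closed ball of radius $R$. The Fourier multiplier with symbol $a$ is $\mathrm{Op}(a)$. We fix $q\in[2,4)$ and set
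$$\mathcal X^s_T=C([0,T];\mathbb H^s)\cap L^q(0,T;\mathbb C_0).$$

The value $\varepsilon=0$ always refers to (1.2), so that $X_0=X$. The initial datum is called $v$, and $(\mathcal F_t)$ is the usual filtration of the noise. We write $F^\varepsilon_t=F_{m_\varepsilon(t)}$ if $\varepsilon>0$, and $F^0_t=F$. Let $M_\varepsilon(t,\xi)$ be the unitary matrix solving, with $M_\varepsilon(0,\xi)=I$,
$$\partial_tM_\varepsilon=-\frac{ib'\xi}{\varepsilon}S(m_\varepsilon)M_\varepsilon\quad(\varepsilon>0),\qquad dM_0=-i\sqrt\gamma\,\xi\sum_k\sigma_kM_0\circ dW_k .$$
We take the version of $M_0$ which is smooth in $\xi$, with derivatives continuous in $(t,\xi)$ [12]. Put
$$M_\varepsilon(t,r,\xi)=M_\varepsilon(t,\xi)M_\varepsilon(r,\xi)^*,\qquad U_\varepsilon(t,r)=\mathrm{Op}\big(e^{-id_0(t-r)\xi^2/2}M_\varepsilon(t,r,\xi)\big).$$
The propagator $U_\varepsilon$ is unitary and strongly continuous on every $\mathbb H^s$.

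A *solution* is an adapted process with paths in $C([0,T];\mathbb L^2)\cap L^2(0,T;\mathbb L^\infty)$ such that
$$X_\varepsilon(t)=U_\varepsilon(t,0)v+i\int_0^tU_\varepsilon(t,r)F_r^\varepsilon(X_\varepsilon(r))\,dr.\tag{1.3}$$
By the product rule in the Fourier variable, (1.3) is the mild form of (1.1) or (1.2). **Constants never depend on $\varepsilon$ or $y$.**

**Theorem 1.1.** *Let $2\le p<\infty$. There is $C$ such that, for all $\varepsilon\ge0$, $T>0$, $f\in\mathbb L^2$ and progressively measurable $g$,*
$$\Big\|U_\varepsilon(\cdot,0)f+\int_0^\cdot U_\varepsilon(\cdot,r)g(r)dr\Big\|_{L^p(\Omega;L^q(0,T;\mathbb L^\infty))}\le CT^{\frac1q-\frac14}\big(\|f\|_2+\|g\|_{L^p(\Omega;L^1(0,T;\mathbb L^2))}\big).$$

**Theorem 1.2.** *Let $0\le\varepsilon\le1$, $s\ge0$ and $v\in\mathbb H^s\cap B_R$. Equation (1.3) has a unique global solution. Its paths lie in $\mathcal X_T^s$ for every $T$, and its $\mathbb L^2$ norm is conserved. For $\mu>0$ and $2\le p<\infty$,*
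$$\mathbb E\exp\Big(\mu\int_0^T\|X_\varepsilon\|_\infty^2dt\Big)\le C,\qquad \|X_\varepsilon\|_{L^p(\Omega;\mathcal X^s_T)}\le C\|v\|_{\mathbb H^s}.\tag{1.4}$$
*If $\widetilde X_\varepsilon$ is the solution with datum $\tilde v\in\mathbb H^s\cap B_R$, then*
$$\|X_\varepsilon-\widetilde X_\varepsilon\|_{L^p(\Omega;\mathcal X^s_T)}\le C(1+\|v\|_{\mathbb H^s}+\|\tilde v\|_{\mathbb H^s})\|v-\tilde v\|_{\mathbb H^s}.\tag{1.5}$$
*The constants depend on the data only through $R$.*

For $v\in\mathbb H^1$ these are the solutions of [4], by uniqueness. In particular, the maximal time in [4, Theorem 1.2] is almost surely infinite. Our main result is the following.

**Theorem 1.3.** *For every $s\ge0$, $v\in\mathbb H^s$ and $T>0$, the process $X_\varepsilon$ converges in law to $X$ in $\mathcal X^s_T$ as $\varepsilon\to0$.*

To measure the error, let $\mathscr D$ be the algebra of smooth real functions on $\mathbb L^2$ each of whose derivatives is bounded on bounded sets. For $\varphi\in\mathscr D$, put
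$$|\varphi|_R=\max_{1\le k\le5}\sup_{B_R}\|D^k\varphi\|,\qquad\Phi_\varepsilon(t,v)=\mathbb E\varphi(X_\varepsilon(t)).$$

**Theorem 1.4.** *Let $T,R>0$, $0<\varepsilon\le1$, $t\le T$, $v\in B_R$ and $\varphi\in\mathscr D$.*

1. *If $0\le s\le1$ and $v\in\mathbb H^s$, then*
$$|\Phi_\varepsilon(t,v)-\Phi_0(t,v)|\le C|\varphi|_R\big(\|v\|_{\mathbb H^s}+\|v\|_{\mathbb H^s}^2\big)\varepsilon^s.$$

2. *For every $s\ge0$ and all small $\varepsilon$,*
$$c\,\varepsilon^{\min(s,1)}\le\sup_{t\le T,\ \|v\|_{\mathbb H^s}\le1,\ |\varphi|_1\le1}|\Phi_\varepsilon(t,v)-\Phi_0(t,v)|\le C\varepsilon^{\min(s,1)}.$$

3. *If $v\in\mathbb H^5$, then*
$$\Big|\Phi_\varepsilon(t,v)-\Phi_0(t,v)+\frac{b'\varepsilon}{\lambda}D\Phi_0(t,v)[S(y)\partial_xv]\Big|\le C|\varphi|_R\|v\|_{\mathbb H^5}\big(\varepsilon^2+\varepsilon e^{-\lambda t/\varepsilon^2}\big).$$

The order $\varepsilon$ is therefore attained at fixed positive times too. Indeed, for $v\neq0$ and $\varphi(u)=(u,S(y)\partial_xv)_{\mathbb L^2}$, the coefficient of $\varepsilon$ in part 3 is nonzero at $t=0$, hence for small $t$. For $s<1$, optimality refers to the supremum in part 2. We do not obtain the endpoint $q=4$ of Theorem 1.1, nor a rate for a distance between laws on path space.

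## 2. The linear equations: Proof of Theorem 1.1

The probabilistic input is the next lemma, proved in Section 5. Its constant does not depend on $\xi$.

**Lemma 2.1.** *For $k\ge0$ and $p\ge2$ there is $C$ such that, for all $\varepsilon,r,\theta\ge0$ and $\xi\in\mathbb R$,*
$$\mathbb E\Big(\sup_{r\le t\le r+\theta}|\partial_\xi^kM_\varepsilon(t,r,\xi)|^p\,\Big|\,\mathcal F_r\Big)\le C\theta^{kp/2}.$$

We convert it into pathwise bounds by means of random weights, constructed in Section 6.

**Lemma 2.2.** *Let $\delta>0$. There are random positive $C^2$ functions $w_0\ge w_1\ge\cdots$ on $\mathbb R$ and deterministic constants $C,C_p$ such that $\sup_\xi\|w_0(\xi)\|_{L^p(\Omega)}\le C_p$ for all $p<\infty$ and, almost surely,*
$$\big|\partial_\xi^k\big(M_\varepsilon(t,r,\xi)/w_j(\xi)\big)\big|\le C2^{\delta j}2^{-jk/2}\tag{2.1}$$
*whenever $k\le2$, $0\le r\le t\le1$ and $t-r\le2^{-j}$.*

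We also use the elementary dispersive estimate
$$\big\|\mathrm{Op}(e^{-id_0\theta\xi^2/2}a)f\big\|_\infty\le C\theta^{-1/2}\sum_{k=0}^2\theta^{-k/2}\|a^{(k)}\|_\infty\|f\|_1,\tag{2.2}$$
for $f\in\mathbb L^1\cap\mathbb L^2$ and matrix symbols $a\in C_b^2$. By scaling and truncation, it suffices to bound the kernel when $\theta=1$ and $a$ has compact support. After completing the square, the kernel is an integral $\int e^{-id_0\xi^2/2}a(\xi+\xi_0)d\xi$ times a factor of constant modulus. Away from $\xi=0$, two integrations by parts make the integrand $O(\xi^{-2})$, and (2.2) follows.

*Proof of Theorem 1.1.* We first take $g=0$. The scaling $(t,x)\mapsto(Tt,\sqrt Tx)$ replaces $\varepsilon$ by $\varepsilon/\sqrt T$, so we may assume $T=1$. We drop the index $\varepsilon$, fix $0<\delta<\frac2q-\frac12$, and prove the pathwise inequality
$$\|U(\cdot,0)f\|_{L^q(0,1;\mathbb L^\infty)}\le C\|w_0^{1/2}\hat f\|_2.\tag{2.3}$$
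The homogeneous estimate then follows from Minkowski's inequality and the moments of $w_0$.

Let $\psi$ be bounded and compactly supported in $[0,1]\times\mathbb R$, and let $G(t,\cdot)$ be the Fourier transform of $U(t,0)^*\psi(t)$. Set $\chi_0=1$ and $\chi_j(\theta)=(1-2^j|\theta|)_+$ for $j\ge1$. These functions are positive definite, so that
$$Q_j(\xi)=\int_0^1\!\!\int_0^1\chi_j(t-r)\,G(t,\xi)^*G(r,\xi)\,dr\,dt\ \ge0.$$
Since $Q_0=|\int_0^1G\,dt|^2$, duality and the Cauchy–Schwarz inequality reduce (2.3) to
$$\int\frac{Q_0}{w_0}\,d\xi\le C\|\psi\|^2_{L^{q'}(0,1;\mathbb L^1)}.\tag{2.4}$$

By (2.1) with $k=0$, we have $\int Q_j/w_j\le C2^{(\delta-1)j}\sup_t\|\psi(t)\|_2^2$, which tends to $0$. We telescope and use $Q_{j+1}/w_{j+1}\ge Q_{j+1}/w_j$ to get
$$\int\frac{Q_0}{w_0}\,d\xi\le\sum_{j\ge0}\int\frac{Q_j-Q_{j+1}}{w_j}\,d\xi .$$
As $w_j$ is scalar, the $j$th term equals
$$2\iint_{r<t}(\chi_j-\chi_{j+1})(t-r)\,\big(\psi(t),U(t,r)\mathrm{Op}(1/w_j)\psi(r)\big)_{\mathbb L^2}\,dr\,dt.$$
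For $0<\theta=t-r\le1$ we have $0\le(\chi_j-\chi_{j+1})(\theta)\le2^{j+1}\theta\,\mathbf 1_{\theta\le2^{-j}}$. For $\theta\le 2^{-j}$, (2.1) and (2.2) give
$$\|U(t,r)\mathrm{Op}(1/w_j)\|_{\mathbb L^1\to\mathbb L^\infty}\le C2^{\delta j}\theta^{-1/2}(2^j\theta)^{-1}.$$
By Young's inequality, the $j$th term is thus at most
$$C2^{\delta j}\|\theta^{-1/2}\|_{L^{q/2}(0,2^{-j})}\|\psi\|_{L^{q'}\mathbb L^1}^2=C2^{j(\delta+\frac12-\frac2q)}\|\psi\|_{L^{q'}\mathbb L^1}^2.$$
This is summable, and (2.4) is proved.

We now take $f=0$. The pathwise norm of the Duhamel term is at most $\int_0^T\alpha(r)dr$, where $\alpha(r)=\|U(\cdot,r)g(r)\|_{L^q(r,T;\mathbb L^\infty)}$. The Markov property of the noise and the homogeneous estimate give
$$\mathbb E(\alpha(r)^{2p}|\mathcal F_r)^{1/2p}\le CT^{\frac1q-\frac14}\|g(r)\|_2.$$
Let $Z\ge0$ have norm one in $L^{p'}(\Omega)$. Put $\ell=(2p)'<p'$ and $Z_*=\sup_r\mathbb E(Z^\ell|\mathcal F_r)^{1/\ell}$. Doob's inequality gives $\|Z_*\|_{L^{p'}}\le C$, and the conditional Hölder inequality gives
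$$\mathbb E\Big(Z\int_0^T\alpha(r)dr\Big)\le CT^{\frac1q-\frac14}\,\mathbb E\Big(Z_*\int_0^T\|g(r)\|_2dr\Big).$$
We conclude by Hölder's inequality and duality. ∎

By approximating $f$ and $g$ in $\mathbb H^1$, we see that the process in Theorem 1.1 has paths in $\mathcal X_T^0$ when the right-hand side is finite.

## 3. Global existence: Proof of Theorem 1.2

In this section $\varepsilon\in[0,1]$ is fixed and omitted from the notation. We use the product estimate [14, Lemma A.8]
$$\|fg\|_{H^s}\le C(\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty),\qquad s\ge0.\tag{3.1}$$

Let first $v\in\mathbb H^\infty\cap B_R$. For each $\omega$, (1.3) is an ordinary differential equation for $U(t,0)^*X(t)$, whose vector field is Lipschitz on bounded sets of $\mathbb H^s$ for $s\ge1$. It has a maximal adapted solution on an interval $[0,\tau^*)$. The $\mathbb L^2$ norm is conserved because $u^*F_t(u)$ is real. By (3.1) and Gronwall's lemma,
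$$\|X(t)\|_{\mathbb H^s}\le e^{C\mathcal A(t)}\|v\|_{\mathbb H^s},\qquad\mathcal A(t)=\int_0^t\|X(r)\|_\infty^2dr,\tag{3.2}$$
for every $s\ge0$. Hence $\tau^*$ does not depend on $s\ge1$, and $\mathcal A(\tau^*)=\infty$ if $\tau^*<\infty$.

**Lemma 3.1.** *Almost surely $\tau^*=\infty$, and $\mathbb Ee^{\mu\mathcal A(T)}\le C(\mu,R,T)$ for every $\mu>0$.*

*Proof.* Let $\tau_n=\inf\{t<\tau^*:\mathcal A(t)\ge n\}$, with $\inf\emptyset=\infty$. The process $g=i\mathbf 1_{[0,\tau_1]}F_t(X)$ satisfies $\|g\|_{L^1\mathbb L^2}\le CR$. Theorem 1.1 with $q=2$ then gives
$$\mathbb P(\tau_1\le\theta)\le\mathbb E\|X\|_{L^2(0,\theta\wedge\tau_1;\mathbb L^\infty)}\le CR\theta^{1/4}.$$
Consequently $\mathbb Ee^{-L\tau_1}\le CRL^{-1/4}$ for every $L>0$. This bound is uniform in $y$ and $v\in B_R$. By conservation of the $\mathbb L^2$ norm and the strong Markov property of the noise, it also holds for $\tau_{n+1}-\tau_n$ conditionally on $\mathcal F_{\tau_n}$, on the event $\{\tau_n<\infty\}$. Therefore
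$$\mathbb P(\tau_n\le T)\le e^{LT}(CRL^{-1/4})^n.$$
If $\tau^*\le T$, then $\tau_n\le T$ for all $n$. Both claims follow by taking $L$ large. ∎

**Lemma 3.2.** *Let $X,\widetilde X$ be solutions satisfying the first bound in (1.4). Let $\Lambda(t)$ be progressively measurable real-linear operators on $\mathbb L^2$, of norm at most $C(\|X(t)\|_\infty^2+\|\widetilde X(t)\|_\infty^2)$. For $h\in\mathbb L^2$ and progressively measurable $g$, the solution of*
$$\eta(t)=U(t,0)h+\int_0^tU(t,r)\big(\Lambda(r)\eta(r)+g(r)\big)dr\tag{3.3}$$
*satisfies $\|\eta\|_{L^p(\Omega;\mathcal X_T^0)}\le C(\|h\|_2+\|g\|_{L^{2p}(\Omega;L^1\mathbb L^2)})$.*

*Proof.* Gronwall's lemma bounds both $\sup_t\|\eta\|_2$ and $\|\Lambda\eta\|_{L^1\mathbb L^2}$ by
$$e^{C(\mathcal A(T)+\widetilde{\mathcal A}(T))}\big(\|h\|_2+\|g\|_{L^1\mathbb L^2}\big).$$
It remains to apply Hölder's inequality and Theorem 1.1. ∎

*Proof of Theorem 1.2.* Let $v,\tilde v\in\mathbb H^\infty\cap B_R$. The difference $\eta=X-\widetilde X$ solves an equation of the form (3.3) with $g=0$, so that
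$$\|X-\widetilde X\|_{L^p(\Omega;\mathcal X^0_T)}\le C\|v-\tilde v\|_2.\tag{3.4}$$
Taking $\tilde v=0$ and using (3.2) and Lemma 3.1, we obtain (1.4). Next, with $\varrho=\|X\|_\infty+\|\widetilde X\|_\infty$, (3.1) gives
$$\|F_t(X)-F_t(\widetilde X)\|_{\mathbb H^s}\le C\varrho^2\|\eta\|_{\mathbb H^s}+C\varrho\,(\|X\|_{\mathbb H^s}+\|\widetilde X\|_{\mathbb H^s})\|\eta\|_\infty.$$
Gronwall's lemma, Hölder's inequality, (1.4) and (3.4) yield (1.5).

For $v\in\mathbb H^s$, the solutions with data $\mathrm{Op}(\mathbf 1_{|\xi|\le n})v$ thus form a Cauchy sequence in $L^p(\Omega;\mathcal X_T^s)$. The nonlinearity is continuous from $\mathcal X^0_T$ to $L^1(0,T;\mathbb L^2)$, so the limit solves (1.3). Conservation of the norm and all the estimates pass to the limit, the exponential one by Fatou's lemma. Pathwise uniqueness follows from Gronwall's lemma in $\mathbb L^2$. ∎

**Remark 3.1.** Lemma 3.1 also excludes blow-up in $\mathbb H^1$ for (1.2) with nonlinearity $\pm|X|^{2\sigma}X$ and $1\le\sigma<2$. One replaces $\mathcal A$ by $\int\|X\|_\infty^{2\sigma}dt$ and takes $q=2\sigma$. The existence of a critical power was investigated numerically in [2].

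## 4. Diffusion limit: Proofs of Theorems 1.3 and 1.4

We proceed in five steps.

1. We bound the derivatives of the flow and describe its response to high frequencies.
2. We correct the solution of the limiting Kolmogorov equation up to third order.
3. We estimate the error by splitting the datum at frequency $\varepsilon^{-1/2}$.
4. We prove the expansion and the lower bound.
5. We deduce convergence in law on path space.

Throughout, $0\le\varepsilon\le1$, all times lie in $[0,T]$, data lie in $B_R$, and $|\varphi|_R\le1$.

### 4.1. Uniform bounds on the flow

**Lemma 4.1.** *For every $p<\infty$, the map $v\mapsto X_\varepsilon$ is smooth from $\mathbb L^2$ to $L^p(\Omega;\mathcal X_T^0)$, and each derivative is bounded on $B_R$ uniformly in $\varepsilon$. Hence $\Phi_\varepsilon(t,\cdot)\in\mathscr D$ and $|\Phi_\varepsilon(t,\cdot)|_R\le C$. Moreover, for $v\in\mathbb H^\infty$ and $p\ge2$,*
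$$\|\partial_xX_\varepsilon\|_{L^p(\Omega;\mathcal X_T^0)}\le C\|v\|_{\mathbb H^1},\qquad\|X_\varepsilon(t)-X_\varepsilon(r)\|_{L^p(\Omega;\mathbb L^2)}\le C|t-r|^{1/2}\|v\|_{\mathbb H^1}.\tag{4.1}$$

*Proof.* Write $iF_t^\varepsilon(u)=\mathcal T(u,u,u)$, with $\mathcal T$ symmetric and real-trilinear. Then
$$\|\mathcal T(u_1,u_2,u_3)\|_{L^1\mathbb L^2}\le C\prod_j\|u_j\|_{\mathcal X_T^0}.$$
Put $\eta_0=X_\varepsilon$, and define $\eta_k$ by differentiating (1.3) formally $k$ times in $v$. Each $\eta_k$, $k\ge1$, solves (3.3) with $\Lambda=3\mathcal T(X_\varepsilon,X_\varepsilon,\cdot)$. For $k=1$ there is no source. For $k\ge2$ the datum vanishes, and the source is a sum of terms $\mathcal T(\eta_{k_1},\eta_{k_2},\eta_{k_3})$ with all $k_j<k$. By induction, Lemma 3.2 bounds $\eta_k$ in every $L^p(\Omega;\mathcal X^0_T)$.

The differences
$$\eta_k(v+h)-\eta_k(v)\quad\text{and}\quad\eta_k(v+h)-\eta_k(v)-\eta_{k+1}(v)[\,\cdot\,,h]$$
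solve (3.3) with the same $\Lambda$. Starting from (3.4), the same induction shows that they are $O(\|h\|_2)$ and $O(\|h\|_2^2)$, respectively. This proves smoothness. The claims on $\Phi_\varepsilon$ follow from the chain rule, since $X_\varepsilon(t)\in B_R$.

The function $\partial_xX_\varepsilon$ solves (3.3) with $h=\partial_xv$ and $g=0$, which gives the first bound in (4.1). For the second, note that $M_\varepsilon(t,r,0)=I$. By Lemma 2.1 with $k=1$, the symbol of $U_\varepsilon(t,r)-I$ has conditional $L^p$ norm at most $C|\xi|\,|t-r|^{1/2}$ given $\mathcal F_r$. We apply this to the Duhamel formula on $[r,t]$, together with Minkowski's inequality, (1.4) and $\|F^\varepsilon_t(u)\|_2\le CR^2\|u\|_{\mathbb H^1}$. ∎

Let $\Gamma_\varepsilon(t,\xi)=\mathbb EM_\varepsilon(t,\xi)$. By Itô's formula, $\Gamma_0(t,\xi)=e^{-3\gamma\xi^2t/2}I$. The next two lemmas are proved in Sections 5 and 6, respectively.

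**Lemma 4.2.** *We have*
$$|\Gamma_\varepsilon(t,\xi)|\le Ce^{-ct\min(\xi^2,\varepsilon^{-2})},\qquad|\Gamma_\varepsilon(t,\xi)-\Gamma_0(t,\xi)|\le C\min(1,\varepsilon|\xi|).$$
*There is also $c_0>0$ such that $|(\Gamma_\varepsilon-\Gamma_0)(\varepsilon^2,\xi)e|\ge c\,\varepsilon|\xi||e|$ for $\varepsilon|\xi|\le c_0$ and $e\in\mathbb C^2$.*

**Lemma 4.3.** *Let $v\in\mathbb H^\infty\cap B_R$ and $K\ge1$. If $h\in\mathbb L^2$ and $\hat h$ is supported in $\{|\xi|\ge K\}$, then*
$$\big|D\Phi_\varepsilon(t,v)[h]-D\varphi(v)[\mathbb EU_\varepsilon(t,0)h]\big|\le C(K^{-1}+\varepsilon)\|v\|_{\mathbb H^1}\|h\|_2.$$

### 4.2. Perturbation of the Kolmogorov solution

For $u\in\mathbb H^\infty$, set $Y_k\psi(u)=D\psi(u)[\sigma_k\partial_xu]$. The generator of (1.2) is
$$\mathscr L\psi=D\psi\big[\tfrac{id_0}2\partial_x^2u+iF(u)\big]+\tfrac\gamma2\sum_kY_k^2\psi .$$
The derivatives $D^k\Phi_0(t,u)$, evaluated on fixed directions, are continuous in $t$, because the $\eta_k$ have continuous paths. The semigroup property and Itô's formula for $\Phi_0(t,\cdot)$ show that $\Phi_0$ has the right derivative $\mathscr L\Phi_0$ in $t$. Hence
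$$\Phi_0(t,u)=\varphi(u)+\int_0^t\mathscr L\Phi_0(r,u)\,dr.$$
By Lemma 4.1, this identity may be differentiated in $u$ along directions in $\mathbb H^\infty$.

Fix $t$ and let $V_0(r,u)=\Phi_0(t-r,u)$, so that $(\partial_r+\mathscr L)V_0=0$. For $\varepsilon>0$, the space-time generator of $(X_\varepsilon,m_\varepsilon)$ is $\varepsilon^{-2}\mathscr L_m+\varepsilon^{-1}A+B$, where
$$A=-b'\sum_km_kY_k,\qquad B\psi=\partial_r\psi+D\psi\big[\tfrac{id_0}2\partial_x^2u+iF_m(u)\big].$$
The operator $\mathscr L_m$ preserves parity and is invertible on polynomials with mean zero on $\mathbb S^2$. It equals $-\lambda$ on linear functions. We define
$$V_1=\lambda^{-1}AV_0,\qquad V_2=-\mathscr L_m^{-1}(AV_1+BV_0),\qquad V_3=-\mathscr L_m^{-1}(AV_2+BV_1).$$
These definitions make sense. Since $(b')^2/(3\lambda)=\gamma/2$, the mean of $AV_1+BV_0$ is $(\partial_r+\mathscr L)V_0=0$. This function is even in $m$, hence so is $V_2$. It follows that $AV_2+BV_1$ is odd and has mean zero.

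Let
$$V^\varepsilon=\sum_{j=0}^3\varepsilon^jV_j,\qquad\mathcal R_4=AV_3+BV_2,\qquad\mathcal R_5=BV_3.$$
If $v\in\mathbb H^\infty$, the paths of $X_\varepsilon$ are $C^1$ in every Sobolev space. Itô's formula in the variable $m$ then gives
$$\mathbb EV^\varepsilon(t,X_\varepsilon(t),m_\varepsilon(t))-V^\varepsilon(0,v,y)=\mathbb E\int_0^t(\varepsilon^2\mathcal R_4+\varepsilon^3\mathcal R_5)(r,X_\varepsilon(r),m_\varepsilon(r))\,dr.\tag{4.2}$$
All the terms are integrable, by (1.4) and the following lemma.

**Lemma 4.4.** *For $u\in\mathbb H^\infty\cap B_R$, we have $|V_j|\le C\|u\|_{\mathbb H^j}$ for $j=1,2,3$, and $|\mathcal R_j|\le C\|u\|_{\mathbb H^j}$ for $j=4,5$. Moreover, there is a complex matrix $E(m)$, polynomial in $m$, such that*
$$\big|\mathcal R_4-DV_0(r,u)[E(m)\partial_x^4u]\big|\le C(1+\|u\|_{\mathbb H^1})\|u\|_{\mathbb H^3}.\tag{4.3}$$

*Proof.* Give the weight $n=a+l$ to a monomial $P(u)$ of degree $2l+1$ which carries $a$ derivatives in total. Put one factor in $L^2$ and the others in $L^\infty$. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ and interpolation give $\|P(u)\|_2\le CR^{2l}\|u\|_{\mathbb H^n}$.

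After replacing $\partial_rV_0$ by $-\mathscr LV_0$, each function in the statement is a finite sum of terms
$$D^kV_0(r,u)[P_1(u),\dots,P_k(u)],$$
with coefficients polynomial in $m$, where $P_i$ has weight $n_i\ge1$. Call $n=\sum n_i$ the weight of the term. The operator $A$ raises it by one. The parts of $B$ and $\mathscr L$ which contain the nonlinearity raise it by one, and their other parts raise it by two. Thus the terms of $V_j$ and $\mathcal R_j$ have $k\le n\le j\le5$. By Lemma 4.1 and interpolation, each of them is at most $C\prod_i\|u\|_{\mathbb H^{n_i}}\le C\|u\|_{\mathbb H^n}$.

Consider now a term of $\mathcal R_4$. If $n\le3$, it is at most $C\|u\|_{\mathbb H^3}$. If $n=4$ and $k\ge2$, interpolation bounds it by $C\|u\|_{\mathbb H^1}\|u\|_{\mathbb H^3}$. Finally, a term of weight four cannot involve the nonlinearity. Those with $k=1$ therefore add up to $DV_0[E(m)\partial_x^4u]$ for some $E$. ∎

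### 4.3. The upper bound

We prove part 1 of Theorem 1.4. Let $0\le s\le1$, and set
$$\rho=\|v\|_{\mathbb H^s},\qquad N=\varepsilon^{-1/2},\qquad v_N=\mathrm{Op}(\mathbf 1_{|\xi|\le N})v,\qquad h=v-v_N.$$
The desired bound is $C(\rho+\rho^2)N^{-2s}$.

*Low frequencies.* We apply (4.2) to the solution with datum $v_N$. By (1.4),
$$\|X_\varepsilon(r)\|_{L^2(\Omega;\mathbb H^a)}\le C\rho N^{a-s}\qquad(a\ge s).\tag{4.4}$$
The boundary terms involving $V_j$, $1\le j\le3$, contribute at most $C\rho\varepsilon^jN^{j-s}$. The term $\mathcal R_5$ contributes at most $C\rho\varepsilon^3N^{5-s}$. The error in (4.3) contributes at most $C\varepsilon^2(\rho N^{3-s}+\rho^2N^{4-2s})$. Since $\varepsilon=N^{-2}$ and $s\le1$, each of these is bounded as desired.

There remains $DV_0(r,u)[E\partial_x^4u]$ with $u=X_\varepsilon(r)$. The frequencies $|\xi|<1$ of $\partial_x^4u$ give at most $C\rho$. For $K=1,2,4,\dots$, let $u_K$ be the part of $u$ with frequencies $K\le|\xi|<2K$. Lemma 4.3 for the limiting equation, together with the formula for $\Gamma_0$, gives
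$$|DV_0(r,u)[E\partial_x^4u_K]|\le C\big(e^{-cK^2(t-r)}+K^{-1}\|u\|_{\mathbb H^1}\big)K^4\|u_K\|_2.$$
By (4.4) with $a=s$ and $a=5$,
$$\|u_K\|_{L^2(\Omega;\mathbb L^2)}\le C\rho K^{-s}\min\big(1,(N/K)^{5-s}\big).$$
We take expectations, integrate in $r$ and sum over $K$. The contribution to (4.2) is at most
$$C\varepsilon^2\rho\Big(1+\sum_K(K^2+\rho N^{1-s}K^3)K^{-s}\min\big(1,(N/K)^{5-s}\big)\Big)\le C\varepsilon^2\big(\rho N^{2-s}+\rho^2N^{4-2s}\big).$$
We have proved
$$|\Phi_\varepsilon(t,v_N)-\Phi_0(t,v_N)|\le C(\rho+\rho^2)N^{-2s}.\tag{4.5}$$

*High frequencies.* We have $\|h\|_2\le\rho N^{-s}$ and $\|v_N\|_{\mathbb H^1}\le C\rho N^{1-s}$. Taylor's formula, Lemma 4.1 and Lemma 4.3 with $K=N$ give, for $\varepsilon'\in\{0,\varepsilon\}$,
$$\Phi_{\varepsilon'}(t,v)=\Phi_{\varepsilon'}(t,v_N)+D\varphi(v_N)[\mathbb EU_{\varepsilon'}(t,0)h]+O(\rho^2N^{-2s}).$$
By Lemma 4.2,
$$\|\mathbb EU_\varepsilon(t,0)h-\mathbb EU_0(t,0)h\|_2\le C\|\min(1,\varepsilon|\xi|)\hat h\|_2\le C\rho\varepsilon^s.$$
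Subtracting the two expansions and using (4.5) proves part 1. The upper bound in part 2 follows. ∎

### 4.4. Optimality

We first prove part 3. By density we may assume $v\in\mathbb H^\infty$. Then (4.2) and Lemma 4.4 give
$$\Phi_\varepsilon(t,v)+\varepsilon\phi(t)=\Phi_0(t,v)+\varepsilon V_1(0,v,y)+O(\varepsilon^2\|v\|_{\mathbb H^5}),$$
where $\phi(r)=\lambda^{-1}\mathbb E(A\varphi)(X_\varepsilon(r),m_\varepsilon(r))$. The function $A\varphi$ is linear in $m$. Itô's formula and the weight count of Lemma 4.4 thus yield
$$\phi'=-\lambda\varepsilon^{-2}\phi+O(\varepsilon^{-1}\|v\|_{\mathbb H^3}).$$
Hence $|\phi(t)|\le C(e^{-\lambda t/\varepsilon^2}+\varepsilon)\|v\|_{\mathbb H^3}$. Since $V_1(0,v,y)=-b'\lambda^{-1}D\Phi_0(t,v)[S(y)\partial_xv]$, part 3 follows.

For the lower bound in part 2, we take $t=\varepsilon^2$. The supremum over linear $\varphi$ of norm one is $\|\mathbb EX_\varepsilon(t)-\mathbb EX(t)\|_2$. Let $v\in B_1$, with $\hat v$ supported in $\{|\xi|\le c_0/\varepsilon\}$. The Duhamel terms in (1.3) have expected $\mathbb L^2$ norm at most $Ct\|v\|_{\mathbb H^1}$. Lemma 4.2 then gives
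$$\|\mathbb EX_\varepsilon(\varepsilon^2)-\mathbb EX(\varepsilon^2)\|_2\ge c\,\varepsilon\|\partial_xv\|_2-C\varepsilon^2\|v\|_{\mathbb H^1}.$$
For $s\ge1$, we choose a fixed $v$ with $\|v\|_{\mathbb H^s}=1$ and $\hat v$ compactly supported. For $s<1$, we choose $\|v\|_{\mathbb H^s}=1$ and $\hat v$ supported in $\{c_0/2\le\varepsilon|\xi|\le c_0\}$. In both cases the right-hand side is at least $c\,\varepsilon^{\min(s,1)}$ for small $\varepsilon$. This completes the proof of Theorem 1.4. ∎

### 4.5. Convergence in law of $X_\varepsilon$

We prove Theorem 1.3. Assume first that $v\in\mathbb H^\infty$. For $t_1<\dots<t_n$ and $\varphi_j\in\mathscr D$, we claim that
$$\mathbb E\prod_{j=1}^n\varphi_j(X_\varepsilon(t_j))=\mathbb E\prod_{j=1}^n\varphi_j(X(t_j))+O(\varepsilon).$$
To see this, condition on $\mathcal F_{t_{n-1}}$ and apply part 1 of Theorem 1.4 with $s=1$, which is uniform in $y$. By (1.4), we may replace $\varphi_n(X_\varepsilon(t_n))$ by $\Phi_0(t_n-t_{n-1},X_\varepsilon(t_{n-1}))$ with an error $O(\varepsilon)$, where $\Phi_0$ is built from $\varphi_n$. The product of this function with $\varphi_{n-1}$ belongs to $\mathscr D$, and the claim follows by induction.

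On a complete separable metric space, an algebra of bounded continuous functions which strongly separates points is convergence determining [6, Theorem 3.4.5]. This applies to the span of the above products with bounded $\varphi_j$, since it contains the functions $\prod_je^{-\|u_j-a_j\|_2^2}$. The finite-dimensional distributions therefore converge in $(\mathbb L^2)^n$.

We now use three times the following fact, which is seen by testing against bounded Lipschitz functions. Suppose that, in a separable Banach space, $Z_{\varepsilon,n}$ converges in law to $Z_{0,n}$ for each $n$, and that $\sup_{0\le\varepsilon\le1}\mathbb E\|Z_{\varepsilon,n}-X_\varepsilon\|\to0$ as $n\to\infty$. Then $X_\varepsilon$ converges in law to $X$.

First, let $Z_{\varepsilon,n}$ be the piecewise linear interpolation of $X_\varepsilon$ with mesh $T/n$. By (4.1) and Kolmogorov's criterion, $\mathbb E\|X_\varepsilon\|_{C^{1/8}([0,T];\mathbb L^2)}\le C$. This gives convergence in $C([0,T];\mathbb L^2)$.

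Second, let $Z_{\varepsilon,n}=\mathrm{Op}(\mathbf 1_{|\xi|\le n})X_\varepsilon$. This projection is continuous from $C([0,T];\mathbb L^2)$ to $\mathcal X^s_T$. By (1.4) in $\mathbb H^{s+2}$, we have $\mathbb E\|Z_{\varepsilon,n}-X_\varepsilon\|_{\mathcal X_T^s}\le C/n$. This gives convergence in $\mathcal X^s_T$.

Third, for a general $v\in\mathbb H^s$, let $Z_{\varepsilon,n}$ be the solution with datum $\mathrm{Op}(\mathbf 1_{|\xi|\le n})v$, and use (1.5). ∎

## 5. Study of the driving process

In [4], one has $S(m)=Z^*\sigma_3Z$, where
$$Z=\begin{pmatrix}\nu_1&\bar\nu_2\\-\nu_2&\bar\nu_1\end{pmatrix}\in SU(2)$$
and $\nu$ solves equation (1.8) of that paper. In terms of $Z$, this equation reads
$$dZ=-i\sqrt{\gamma_c}\,(\sigma_1Z\circ dW_1+\sigma_2Z\circ dW_2)+i\gamma_s\sigma_3Z\,dt,$$
with $\gamma_s$ real. Itô's formula gives
$$dS(m)=-\lambda S(m)\,dt+\sqrt\lambda\,Z^*(\sigma_2\,dW_1-\sigma_1\,dW_2)Z.$$
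The matrices $Z^*\sigma_kZ$ are the images under $S$ of an orthonormal frame. Thus $m$ has generator $\frac\lambda2\Delta_{\mathbb S^2}$, as stated in Section 1.1. In particular,
$$dm_\varepsilon=-\lambda\varepsilon^{-2}m_\varepsilon\,dt+\varepsilon^{-1}d\mathcal N,\tag{5.1}$$
where $\mathcal N$ is a continuous martingale with $d\langle\mathcal N_k\rangle\le\lambda\,dt$.

*Proof of Lemma 2.1.* By the Markov property, we may take $r=0$. Put
$$J_k=M_\varepsilon^*\partial_\xi^kM_\varepsilon,\qquad\alpha_k=\Big\|\sup_{t\le\theta}|J_k(t)|\Big\|_{L^p(\Omega)},$$
with $J_{-1}=0$. Then $J_0=I$, $J_k(0)=0$ for $k\ge1$, and $|J_k|=|\partial_\xi^kM_\varepsilon|$. It suffices to prove
$$\alpha_k\le C(\theta^{1/2}\alpha_{k-1}+\theta\alpha_{k-2}),\qquad k\ge1.\tag{5.2}$$

If $\varepsilon=0$, all the terms with an explicit factor $\xi$ cancel in Itô's formula, which gives
$$dJ_k=-ik\sqrt\gamma\sum_lM_0^*\sigma_lM_0J_{k-1}\,dW_l-\tfrac{3\gamma}2k(k-1)J_{k-2}\,dt.$$
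The Burkholder–Davis–Gundy inequality yields (5.2).

If $\varepsilon>0$, then
$$\partial_tJ_k=-ikb'\varepsilon^{-1}\Sigma J_{k-1},\qquad \Sigma=M_\varepsilon^*S(m_\varepsilon)M_\varepsilon,\qquad\Sigma^2=I.$$
For $\theta\le\varepsilon^2$, this gives (5.2) directly, since $\theta/\varepsilon\le\theta^{1/2}$. Let now $\theta>\varepsilon^2$. In the differential of $\Sigma$, the two terms coming from $\partial_tM_\varepsilon$ cancel. Hence (5.1) gives
$$\lambda\varepsilon^{-1}\Sigma\,dt=M_\varepsilon^*S(d\mathcal N)M_\varepsilon-\varepsilon\,d\Sigma.$$
We multiply by $J_{k-1}$ and integrate by parts:
$$\frac\lambda\varepsilon\int_0^t\Sigma J_{k-1}dr=\int_0^tM_\varepsilon^*S(d\mathcal N)M_\varepsilon J_{k-1}-\varepsilon\big[\Sigma J_{k-1}\big]_0^t-i(k-1)b'\int_0^tJ_{k-2}\,dr.$$
As $\varepsilon<\theta^{1/2}$, the Burkholder–Davis–Gundy inequality again yields (5.2). ∎

*Proof of Lemma 4.2.* Let $\varepsilon>0$ and $z=b'\varepsilon\xi$. Set
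$$a(\tau)=\Gamma_\varepsilon(\varepsilon^2\tau,\xi),\qquad \tilde a(\tau)=\mathbb E\big[S(m(\tau))M_\varepsilon(\varepsilon^2\tau,\xi)\big].$$
From (5.1) and $S(m)^2=I$, we get $a'=-iz\tilde a$ and $\tilde a'=-iza-\lambda\tilde a$. Hence
$$a''+\lambda a'+z^2a=0,\qquad a(0)=I,\qquad a'(0)=-izS(y).$$
With $r_\pm=\frac12(-\lambda\pm\sqrt{\lambda^2-4z^2})$, the solution is
$$a(\tau)=e^{r_-\tau}I-\frac{e^{r_+\tau}-e^{r_-\tau}}{r_+-r_-}\big(r_-I+izS(y)\big).$$
Note also that $\Gamma_0(\varepsilon^2\tau,\xi)=e^{-z^2\tau/\lambda}I$.

If $|z|\le\lambda/4$, then $r_-\le-\lambda/2$ and $0\le-z^2/\lambda-r_+\le Cz^4$. Moreover,
$$a=e^{r_+\tau}(I+O(z))+O(z)e^{r_-\tau}.$$
This gives both upper bounds, because $z^4\tau e^{-z^2\tau/\lambda}\le Cz^2$.

If $|z|>\lambda/4$, then $\operatorname{Re}r_\pm\le-\lambda/16$. The quotient in the formula for $a$ is at most $\min(\tau,2/|r_+-r_-|)e^{-\lambda\tau/16}$ in modulus. We use the first entry of the minimum when $|z|\le\lambda$, and the second when $|z|>\lambda$. This gives $|a|\le Ce^{-c\tau}$. The second upper bound is trivial in this range.

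Finally, the differential equation gives
$$a(1)-e^{-z^2/\lambda}I=-iz\,\frac{1-e^{-\lambda}}\lambda\,S(y)+O(z^2).$$
Since $S(y)$ is unitary, the lower bound follows. ∎

## 6. Proof of technical lemmas

*Proof of Lemma 2.2.* For $j\ge0$ and $n\in\mathbb Z$, define
$$\beta_{j,n}=\sup\sum_{k=0}^22^{jk/2}|\partial_\xi^kM_\varepsilon(t,r,\xi)|,$$
where the supremum is over $\xi\in2^{j/2}[n,n+1]$ and $0\le r\le t\le1$ with $t-r\le2^{-j}$.

Each such interval $[r,t]$ lies in one of the $2^j$ intervals $[r_0,r_0+2^{1-j}]$ with $r_0\in2^{-j}\mathbb Z\cap[0,1)$. On it we write $M_\varepsilon(t,r,\xi)=M_\varepsilon(t,r_0,\xi)M_\varepsilon(r,r_0,\xi)^*$. We bound the supremum in $\xi$ by the value at one endpoint plus the integral of the next derivative. Leibniz's rule and Lemma 2.1 for $k\le3$ then give $\mathbb E\beta_{j,n}^p\le C_p2^j$ for every $p\ge2$. Since $p$ may be taken large, it follows that $\|\beta_{j,n}\|_{L^p(\Omega)}\le C_{p,\delta}2^{\delta j/2}$ for every $p$.

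Set
$$w_j(\xi)=\sum_{l\ge j}2^{-\delta l}\sum_{n\in\mathbb Z}\frac{\beta_{l,n}}{1+(2^{-l/2}\xi-n)^2}.$$
These functions decrease with $j$, and Minkowski's inequality gives the moment bounds. The first two derivatives of $(1+x^2)^{-1}$ are bounded by a multiple of this function. On the almost sure event $\{w_0(0)<\infty\}$, the series thus converge locally in $C^2$, and
$$|w_j^{(k)}|\le C2^{-jk/2}w_j,\qquad k\le2.$$
Moreover, $w_j\ge2^{-\delta j-1}\beta_{j,n}$ on $2^{j/2}[n,n+1]$. Leibniz's rule now gives (2.1). ∎

*Proof of Lemma 4.3.* In this proof, $X$ and $U$ stand for $X_\varepsilon$ and $U_\varepsilon$. Let $\eta=D_vX[h]$, so that $D\Phi_\varepsilon(t,v)[h]=\mathbb ED\varphi(X(t))[\eta(t)]$. The process $\eta$ solves (3.3) with $g=0$, where $\Lambda$ is the pointwise action of a real-linear map on $\mathbb C^2$ which is quadratic in $X$.

We first show that $\eta$ remains essentially at high frequencies. Let $\chi\in C_c^\infty(-1,1)$ be real, even and equal to $1$ on $[-\frac12,\frac12]$, and put $\Pi=\mathrm{Op}(\chi(\xi/K))$. This is convolution with a real kernel whose first absolute moment is $C/K$. Hence
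$$\|[\Pi,\Lambda]\|_{\mathbb L^2\to\mathbb L^2}\le CK^{-1}\|X\|_\infty\|\partial_xX\|_\infty.$$
The process $\Pi\eta$ solves (3.3) with zero datum and source $[\Pi,\Lambda]\eta$. By Lemma 3.2, (1.4) and (4.1),
$$\mathbb E\|\Pi\eta(t)\|_2\le CK^{-1}\|v\|_{\mathbb H^1}\|h\|_2.\tag{6.1}$$

Now let $\zeta=(I-\Pi)\eta$, so that $\zeta(0)=h$. Set $\theta=K^{-2}+\varepsilon^2$ and $t_j=\min(j\theta,t)$ for $0\le j\le n=\lceil t/\theta\rceil$. Put $\bar U_j=\mathbb E(U(t,t_j)|\mathcal F_{t_j})$. By the Markov property and Lemma 4.2, this operator has norm at most $Ce^{-c(t-t_j)/\theta}$ on functions with frequencies $|\xi|\ge K/2$. Define
$$H_j=\mathbb E\,D\varphi(X(t_j))[U(t,t_j)\zeta(t_j)].$$
Then $H_0=D\varphi(v)[\mathbb EU(t,0)h]$ and $H_n=\mathbb ED\varphi(X(t))[\zeta(t)]$. Conditioning on $\mathcal F_{t_{j+1}}$ gives
$$\begin{aligned}H_{j+1}-H_j={}&\mathbb E\big(D\varphi(X(t_{j+1}))-D\varphi(X(t_j))\big)\big[\bar U_{j+1}\zeta(t_{j+1})\big]\\&+\mathbb ED\varphi(X(t_j))\big[\bar U_{j+1}\big(\zeta(t_{j+1})-U(t_{j+1},t_j)\zeta(t_j)\big)\big].\end{aligned}$$
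In both terms, $\bar U_{j+1}$ acts on a function with frequencies $|\xi|\ge K/2$. For the first term, we use the bound on $D^2\varphi$ and the increment estimate in (4.1). For the second, Duhamel's formula gives
$$\|\zeta(t_{j+1})-U(t_{j+1},t_j)\zeta(t_j)\|_2\le C\theta R\,\sup_r\|X(r)\|_{\mathbb H^1}\,\sup_r\|\eta(r)\|_2.$$
Since $\theta\le2$, the Cauchy–Schwarz inequality, (1.4) and Lemma 3.2 yield
$$|H_{j+1}-H_j|\le Ce^{-c(t-t_{j+1})/\theta}\,\theta^{1/2}\|v\|_{\mathbb H^1}\|h\|_2.$$
We sum over $j$, use $\theta^{1/2}\le K^{-1}+\varepsilon$, and add (6.1). ∎
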